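\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the Continuum Limit of the Real-Time Feynman Path Integral
for Two-Dimensional Gauge Theories with Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
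\maketitle

{\small {\bf Abstract:} The real-time Feynman path integral is studied for a gauge field with an arbitrary compact connected structure group, coupled to scalar and Dirac fields on a bounded interval. Space and time are both sliced, with meshes $a$ and $\tau$, and the couplings are arbitrary. First, the renormalized Hamiltonian $H$ is constructed on a Fock space as the norm resolvent limit of the lattice Hamiltonians. Secondly, the oscillatory integrals are proved to converge to $e^{-itH}$, with a power rate, as $a\to0$ with $\tau/a\le\sigma<1$. No ultraviolet cut-off remains. Thirdly, the limit is proved to be causal. Lastly, it is proved that the convergence fails for $\tau=a$, that is, for Feynman's checkerboard coupled to the gauge field, because the Dirac sea then decays into the edge of the Brillouin zone. The results cover the Schwinger model, two-dimensional QCD and the Yang--Mills--Higgs model.}

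\section{Introduction}

Time slicing gives a satisfactory definition of the Feynman path integral for systems with finitely many degrees of freedom (cf. \cite{Fujiwara,Ichinose97,Nelson64,NT}). For quantized fields the real-time constructions in \cite{AHM} and in Ichinose \cite{Ichinose08} retain an ultraviolet cut-off. To remove it, one has to slice space as well as time and let both meshes tend to zero.

For gauge fields this leads to lattice gauge theory in Minkowski space-time. Hoshina, Fujii and Kikukawa \cite{HFK} observed that Wilson's action does not give a unitary time step there. Kanwar and Wagman \cite{KW} proposed the analytically continued heat kernel action, which does, and tested it on static charges in two dimensions. Closely related unitary lattice models with dynamical matter have been proposed for quantum simulation (cf. \cite{ABF,BA,FS}). Their continuum limits have been discussed by formal expansions in the mesh or in the coupling. As far as we know, it has remained open whether such a real-time path integral converges for any gauge field coupled to dynamical matter.

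The Euclidean theory is much further advanced. We mention \cite{BFS} for the abelian Higgs model, \cite{KK,WC} for fermions, and the recent construction of the non-abelian Yang--Mills--Higgs measure in two dimensions by Bringmann, Cao, Hairer and Zhao \cite{BCHZ}. Results of this kind do not decide the question above. The real-time step is not an imaginary power of the Euclidean transfer matrix, and it conserves energy only modulo $2\pi/\tau$. In fact we shall see that the answer depends on $\tau/a$. On the operator side the closest works known to us concern the group $U(1)$ with fermions. Dimock \cite{Dimock} treated the continuum theory in the Coulomb gauge, and Shao and Sopenko \cite{SS} rewrite the continuum Schwinger model exactly as a lattice model. Neither concerns the limit of time-sliced integrals.

This paper settles the question in two space-time dimensions, for every compact connected group and all couplings. Space is a bounded interval throughout, and we do not take the infinite volume limit. The scalar potential energy has degree four, and Yukawa couplings are not included.

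First, we construct the Hamiltonian $H$ without an ultraviolet cut-off. It is essentially self-adjoint on an explicit domain, and it is the norm resolvent limit of the lattice Hamiltonians of Kogut--Susskind type \cite{KS}.

Secondly, we prove that the time-sliced integrals converge to $e^{-itH}$ whenever $\tau/a\le\sigma<1$. On states of bounded energy the error is bounded by a power of $a$ and grows at most linearly in time. This is our main result.

Thirdly, we deduce that observables at spacelike distance commute, although $H$ contains an instantaneous Coulomb interaction.

Fourthly, we show that $\sigma<1$ cannot be replaced by $\sigma\le1$. For $\tau=a$ our fermions move on Feynman's checkerboard \cite{FH}, the walk on which the automata of \cite{ABF,BA} are based. The formal limit is the same, but the integrals do not converge. That the Dirac sea of a discrete-time walk may be unstable was suggested by Gupta and Short \cite{GS}.

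The scheme of the proof comes from \cite{Ichinose08}. There the scalar potential is integrated out exactly at a fixed mesh, and what remains is a one-step operator containing the Coulomb interaction. This operator is written in the Fourier coefficients of the field, a divergent self-energy is subtracted, and convergence is obtained from stability and consistency. In one space dimension the exact integration is possible for non-abelian groups too, and it removes the gauge field completely. The self-energy is now an operator, and it has to be cancelled by a negative mass counterterm which diverges logarithmically. Our principal estimate says that after this cancellation the interaction is bounded by the square of the particle number, uniformly in $a$. The compactness argument of \cite{Ichinose08} would require bounds on the approximate solutions, which we do not have. We use bounds on the continuum solution instead.

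The estimates of Wick monomials are those of Glimm and Jaffe \cite{GJ}, and the comparison of a logarithmic lower bound with a power-like tail goes back to Nelson \cite{Nelson66}. The localization in the particle number is taken from \cite{LNSS,LS}. The proof of self-adjointness imitates that of Wienholtz \cite{Wienholtz} for Schr\"odinger operators.

The model is defined in \S2 and the results are stated in \S3. The scalar potential is integrated out in \S4, and the Coulomb interaction is renormalized in \S5. Stability and consistency are the subjects of \S6 and \S7. The proofs are completed in \S8.

\section{Preliminaries}

Let $G$ be a compact connected Lie group and $\{X_\mu\}$ an orthonormal basis of its Lie algebra for an invariant inner product. Let $G$ act orthogonally on $\mathbb R^d$, and by a unitary representation $\varrho$ on $\mathbb C^r$. These spaces carry the scalar field and the Dirac field. We allow $d=0$ or $r=0$. Let $T_\mu$ be the real antisymmetric matrix by which $X_\mu$ acts on $\mathbb R^d$, and set
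\[
\sC=-\sum_\mu T_\mu^2,\qquad t_\mu=i\,d\varrho(X_\mu).
\]
We fix a charge $g\in\mathbb R$, a fermion mass $m\ge0$ and a $G$-invariant real polynomial $P$ on $\mathbb R^d$ of degree at most four with $P(\varphi)\ge c|\varphi|^4-C$, $c>0$. The potential energy density of the scalar field is $|\varphi|^2/2+P(\varphi)$. Units are chosen so that space is $[0,\pi]$.

For a large integer $N$ we put
\[
a=\pi/N,\qquad \Lambda=\{(j+\tfrac12)a;\ 0\le j<N\},\qquad \int f:=a\sum_{x\in\Lambda}f(x).
\]
Except in Theorem 3.4 and its proof, the time step satisfies
\begin{equation}\label{cfl}
\tau\le\sigma a\quad\text{with a fixed }\sigma\in(0,1).
\end{equation}
The letters $c,C$ denote positive constants which depend only on $\sigma$ and the data above. We write $\jb p=(1+p^2)^{1/2}$. Inner products are linear in the second entry.

A scalar field is a map $\phi:\Lambda\to\mathbb R^d$. We set
\[
W(\phi)=\frac1{2a}\sum_{x,x+a\in\Lambda}|\phi(x+a)-\phi(x)|^2+\frac12\int|\phi|^2 .
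\]
A spinor is a function $f$ on $\tilde\Lambda=\Lambda\cup(-\Lambda)\subset\mathbb R/2\pi\mathbb Z$, each point having the weight $a$. For $x\in\Lambda$, the values $f(x)$ and $f(-x)$ are its right and left moving components at the site $x$. Functions on $\Lambda$ are extended evenly to $\tilde\Lambda$. For a $2N$-periodic $F$ we define $F(\sfp)e^{ipx}=F(p)e^{ipx}$, $p\in\mathbb Z$. The operators
\[
Rf(x)=f(-x),\qquad R'=\cos(a\sfp)R-\sin(a\sfp)
\]
are self-adjoint involutions. One step of a fermion is given by the unitary operator
\begin{equation}\label{walk}
w=e^{-i\alpha R/2}e^{i\beta R'}e^{-i\alpha R/2},\qquad
\beta=\arcsin(\tau/a),\quad \alpha=\beta+m\tau .
\end{equation}
This is a split-step walk (cf. \cite{KRBD}), reflected at the two ends. It moves a particle by at most one site. For $\tau=a$ it equals $e^{-im\tau R/2}e^{-ia\sfp}e^{-im\tau R/2}$, which is the checkerboard rule. Since $R$ anticommutes with $\sin(a\sfp)$, we have
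\begin{align}
w&=\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos(a\sfp)-i\tau\bigl(v_1(\sfp)R+v_2(\sfp)\bigr),\label{wsymb}\\
v(p)&=(v_1(p),v_2(p))=\Bigl(\frac{\sin m\tau}{\tau}+\cos\alpha\,\frac{1-\cos pa}{a},\ \frac{\sin pa}{a}\Bigr).\label{v}
\end{align}

Let $\cF_N$ be the space of square integrable functions of $\phi$ with values in the exterior algebra over $\ell^2(\tilde\Lambda)\otimes\mathbb C^r$. We write $\Gamma(\cdot)$ for the operator induced on this algebra by a one-particle unitary. A gauge transformation $h\in G^\Lambda$ acts on $\cF_N$ by
\[
(\cU(h)f)(\phi)=F(h)f(h^{-1}\phi),\qquad
F(h)=\Gamma(\varrho(h))\prod_{x\in\Lambda}\det\varrho(h(x))^{-1}.
\]
The determinants are the usual background charge, which makes the Dirac sea neutral. Let $\cH_N\subset\cF_N$ consist of the vectors fixed by all constant $h$.

Because $\Lambda$ is a segment, the variables on the spatial links can be set equal to $1$ by a gauge transformation at each time. We work in this axial gauge, in which the gauge invariant wave functions are the elements of $\cH_N$. The variables $h_l\in G^\Lambda$ on the time-like links remain. They are the exponentials of the scalar potential. Let $\Theta_s$, $\operatorname{Re}s>0$, be the heat kernel
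\[
\Theta_s(\gamma)=\sum_\chi\chi(1)e^{-sc_\chi/2}\chi(\gamma),\qquad\gamma\in G,
\]
where $\chi$ runs over the irreducible characters and $c_\chi$ is the Casimir eigenvalue. As in \cite{KW}, the weight of a plaquette is the boundary value of $\Theta_s$ at $s=ig^2a\tau$. For $U(1)$ this is, up to a constant, the periodization of $\exp(i\theta^2/(2g^2a\tau))$. The action of the scalar field is
\begin{equation}\label{action}
S=\sum_{l=1}^n\Bigl\{\frac1{2\tau}\int|\phi^l-h_l\phi^{l-1}|^2-\tau W(\phi^{l-1})-\tau\int P_N(\phi^l)+\tau E_N\Bigr\}.
\end{equation}
The bare potential $P_N$ and the constant $E_N$ are given at the end of this section. For $f\in\cH_N$ the time-sliced Feynman path integral over $[0,n\tau]$ is
\begin{align}\label{PI}
(\cK_nf)(\phi^n)=\lim_{\delta\downarrow0}&\Bigl(\frac a{2\pi i\tau}\Bigr)^{ndN/2}\idotsint e^{iS}\,
F(h_n)\Gamma(w)\cdots F(h_1)\Gamma(w)f(\phi^0)\notag\\
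&\times\prod_{l=1}^n\Bigl\{\prod_{x,x+a\in\Lambda}\Theta_{\delta+ig^2a\tau}\bigl(h_l(x)^{-1}h_l(x+a)\bigr)\Bigr\}
e^{-\delta|\phi^{l-1}|^2}dh_l\,d\phi^{l-1},
\end{align}
where $dh_l$ is the normalized Haar measure. The integral converges absolutely for $\delta>0$. The fermions have already been summed: the matrix elements of the operator product are determinants of sums over lattice paths.

We next pass to Fourier coefficients. The functions $e_0=\pi^{-1/2}$ and $e_p=(2/\pi)^{1/2}\cos px$, $0<p<N$, form an orthonormal basis on $\Lambda$. We put $\phi_p=\int e_p\phi$, $\varpi_p=-i\partial/\partial\phi_p$ and
\begin{gather*}
\hat p=\frac2a\sin\frac{pa}2,\qquad \omega_p=\jb{\hat p},\qquad
\nu_p=\frac{\omega_p}{\sqrt{1-\tau^2\omega_p^2/4}},\qquad
\lambda_p=\frac2\tau\arcsin\frac{\tau\omega_p}2 .
\end{gather*}
These numbers are real for large $N$ by \eqref{cfl}. Canonical pairs $\xi_p,\eta_p$ and annihilation operators $b_p$, each with $d$ components, are defined by
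\begin{equation}\label{xi}
\phi_p=\nu_p^{-1/2}\xi_p+\frac\tau2\nu_p^{1/2}\eta_p,\qquad
\varpi_p=\nu_p^{1/2}\eta_p,\qquad b_p=\frac{\xi_p+i\eta_p}{\sqrt2}.
\end{equation}
For $0<p<N$ define $\vartheta_p\in(0,\pi)$ by $v(p)=|v(p)|(\cos\vartheta_p,\sin\vartheta_p)$. Put $\vartheta_0=\vartheta_N=0$, and extend $\vartheta$ to an odd $2N$-periodic function. We set
\begin{align*}
u_p^+&=\pi^{-1/2}\bigl(\cos\tfrac{\vartheta_p}2\cos px+i\sin\tfrac{\vartheta_p}2\sin px\bigr),&&0\le p<N,\\
u_p^-&=\pi^{-1/2}\bigl(-\sin\tfrac{\vartheta_p}2\cos px+i\cos\tfrac{\vartheta_p}2\sin px\bigr),&&0<p\le N,
\end{align*}
with an additional factor $2^{-1/2}$ in $u_0^+$ and $u_N^-$. This is an orthonormal basis of $\ell^2(\tilde\Lambda)$, and \eqref{wsymb} gives $wu_p^\pm=e^{\mp i\tau\lambda'_p}u_p^\pm$ with real $\lambda'_p$. Under \eqref{cfl} we can take
\[
0\le\tau\lambda'_p<\pi,\qquad \sin\tau\lambda'_p=\tau|v(p)|.
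\]
Let $c_p^*$ create $u_p^+$ and let $\bar c_p^{\,*}$ remove $u_p^-$. Each has $r$ components. The vacuum $\Psi_0\in\cH_N$ is the unit vector annihilated by all $b_p,c_p,\bar c_p$. The free Hamiltonian is
\[
H_{0,N}=\sum_p\lambda_p\,b_p^*\cdot b_p+\sum_p\lambda'_p\,c_p^*\cdot c_p+\sum_p\lambda'_p\,\bar c_p^{\,*}\cdot\bar c_p .
\]

These formulas have limits as $\tau\to0$, and we admit $\tau=0$ whenever $w$ and $\cK_n$ are not involved. We also admit $N=\infty$. This means that $a=\tau=0$, that $\int$ is the Lebesgue integral, and that
\[
\hat p=p,\qquad\nu_p=\lambda_p=\jb p,\qquad v(p)=(m,p),\qquad\lambda'_p=|v(p)|.
\]
Then $\cF=\cF_\infty$ is the Fock space of all the modes, $\cH=\cH_\infty$ is its $G$-invariant part, and $H_0=H_{0,\infty}$. By identifying the vacua and the creation operators we regard $\cF_N$ as a subspace of $\cF$, and $\cH_N$ as a subspace of $\cH$. Let $\Pi_N$ be the projection onto $\cF_N$. The operator $\cN$ is one plus the total number of particles.

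For a real function $f$ on $\Lambda$ the charge $\rho_\mu(f)$ is defined by $\cU(\exp sfX_\mu)=e^{-is\rho_\mu(f)}$. We write $\rho_{\mu k}=\rho_\mu(e_k)$ for $0<k<N$, and $e^k_{pq}=\int e_ke_pe_q$. The scalar part of $\rho_{\mu k}$ is $\sum e^k_{pq}\varpi_p\cdot T_\mu\phi_q$, and its fermionic part is the second quantization of $e_k\otimes t_\mu$. Since the matrix $e^k\otimes T_\mu$ is antisymmetric, we obtain $\rho_{\mu k}=B_{\mu k}+D_{\mu k}$ with
\begin{align}
B_{\mu k}&=\sum_{p,q}\Bigl\{ie^k_{pq}\,b_p^*\cdot T_\mu b_q+(u_p^+,e_ku_q^+)\,c_p^*\cdot t_\mu c_q\notag\\
&\hspace{3cm}+(u_p^-,e_ku_q^-)\wick{\bar c_p\cdot t_\mu\bar c_q^{\,*}}\Bigr\}+\kappa_k\tr t_\mu,\label{B}\\
D_{\mu k}&=\sum_{p,q}y^k_{pq}\,\eta_p\cdot T_\mu\xi_q+\sum_{p,q}\bigl(z^k_{pq}\,c_p^*\cdot t_\mu\bar c_q^{\,*}+\text{adjoint}\bigr).\label{D}
\end{align}
Here the colons denote Wick ordering, and
\begin{align}
y^k_{pq}&=e^k_{pq}\bigl(\sqrt{\nu_p/\nu_q}-1\bigr),\label{y}\\
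z^k_{pq}&=(u_p^+,e_ku_q^-)=\frac1{\sqrt{2\pi}}\Bigl(\delta_-\sin\frac{\vartheta_p-\vartheta_q}2-\delta_+\sin\frac{\vartheta_p+\vartheta_q}2\Bigr),\label{z}
\end{align}
where $\delta_\pm=\frac2\pi\int\cos kx\cos(p\pm q)x\in\{0,1,-1\}$. The right side of \eqref{z} is to be multiplied by $2^{-1/2}$ for $p=0$ and for $q=N$. The constant $\kappa_k=\sum_p(u_p^-,e_ku_p^-)$ vanishes for odd $k$, and for even $k$ it is
\begin{equation}\label{kappa}
\kappa_k=(2\pi)^{-1/2}(\cos\vartheta_{N-k/2}-\cos\vartheta_{k/2}).
\end{equation}
For $N=\infty$ we take \eqref{B}--\eqref{kappa} as the definition of $\rho_{\mu k}$, with $\cos\vartheta_{N-k/2}$ replaced by $1$. This $1$ represents fixed charges $\frac14\tr t_\mu$ at the two ends, which are absent for semisimple $G$. By Lemma 5.1 below, $\rho_{\mu k}$ is then well defined on $D(\cN)$.

Finally we give the counterterms. For an integer $1\le K\le N$ we set
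\begin{gather}
s_p=\frac1{2\nu_p}+\frac{\tau^2\nu_p}8,\qquad C_K=\frac1\pi\sum_{0\le p<K}s_p,\qquad
M_K=\frac{g^2}{2\pi}\sum_{0<k<K}\frac{\nu_k}{\hat k^2},\notag\\
P_K(\varphi)=e^{-C_K\Delta_\varphi/2}\Bigl(P(\varphi)-\frac{M_K}2\,\varphi\cdot\sC\varphi\Bigr),\label{PK}\\
V_{N,K}=\frac{g^2}2\sum_{0<k<K}\sum_\mu\frac{\rho_{\mu k}^2-\|\rho_{\mu k}\Psi_0\|^2}{\hat k^2}+\int P_K(\phi_{<K}),\label{VK}
\end{gather}
where $\phi_{<K}=\sum_{p<K}\phi_pe_p$. For finite $N$ we write $V_N=V_{N,N}$. The bare potential in \eqref{action} is \eqref{PK} with $K=N$, and
\[
E_N=E_N^0+E'_N,\qquad E'_N=\frac{g^2}2\sum_{0<k<N}\sum_\mu\frac{\|\rho_{\mu k}\Psi_0\|^2}{\hat k^2},
\]
where $E_N^0$ is the free vacuum energy defined by \eqref{free} below. Thus the counterterms are local, gauge invariant and independent of $x$.

\section{Main results}

For an operator $A$ we write $\tn A=\|A\cN^{-2}\|$. Let $\cD_N$ be the set of vectors in $\cH_N\cap D(H_{0,N})$ which contain a bounded number of particles.

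\begin{thm}
The limit $V=V_\infty=\lim_{K\to\infty}V_{\infty,K}$ exists in the norm $\tn\cdot$. The operator $H=H_0+V$ is essentially self-adjoint on $\cD_\infty$. Its closure, again denoted by $H$, is bounded below and has compact resolvent. Let $H_N$ be the closure of $H_{0,N}+V_N$ on $\cD_N$. Then $H_N$ is self-adjoint, and for a sufficiently large constant $C_*$ we have
\begin{equation}\label{nr}
\lim_{N\to\infty}\bigl\|(H_N+C_*)^{-1}\Pi_N-(H+C_*)^{-1}\bigr\|=0\quad\text{on }\cH.
\end{equation}
\end{thm}

\begin{rem}
For $\tau=0$, $H_N$ is the Kogut--Susskind Hamiltonian with scalar fields and Wilson fermions, written in the axial gauge (see \eqref{coul}). By \eqref{nr} each of its eigenvalues converges to the corresponding eigenvalue of $H$.
\end{rem}

\begin{thm}
Let $0<\tau\le\sigma a$ with $\sigma<1$, and let $N$ be large. Then the limit \eqref{PI} exists in $\cH_N$ and defines a unitary operator $\cK_n$. For all $n\ge1$ and $f\in D(H^8)$ we have
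\begin{equation}\label{rate}
\|\cK_n\Pi_Nf-e^{-in\tau H}f\|\le C(1+n\tau)\,a^{1/20}\,\|\jb H^8f\|.
\end{equation}
For every $f\in\cH$, the vector $\cK_{[t/\tau]}\Pi_Nf$ converges to $e^{-itH}f$ as $N\to\infty$, uniformly for $t\ge0$ in bounded sets.
\end{thm}

\begin{rem}
Here $\cK_0$ is the identity. The limit does not depend on the way in which $\tau$ is chosen under \eqref{cfl}. We have made no attempt to optimize the exponents $1/20$ and $8$.
\end{rem}

Let $I\subset(0,\pi)$ be an open interval. By an observable in $I$ we mean one of the bounded operators
\begin{equation}\label{obs}
\Phi\Bigl(\int f_1\phi,\dots,\int f_s\phi\Bigr),\qquad \psi^*(f)\cdot\psi(f').
\end{equation}
Here $\Phi$ is a bounded continuous $G$-invariant function on $(\mathbb R^d)^s$, the $f_j\in C_0^\infty(I)$ are real, $f,f'\in C_0^\infty(I\cup(-I))$, and
\[
\psi^*(f)=\sum_p(u_p^+,f)c_p^*+\sum_p(u_p^-,f)\bar c_p .
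\]
In a general gauge the fields in \eqref{obs} are joined by parallel transports. We denote such an operator by $A$ for $N=\infty$ and by $A_N$ for finite $N$.

\begin{thm}
Let $A$ and $A'$ be observables in $I$ and $I'$. Under the assumptions of Theorem 3.2, $\cK_{[t/\tau]}^{-1}A_N\cK_{[t/\tau]}\Pi_N$ converges strongly on $\cH$ to $A(t)=e^{itH}Ae^{-itH}$ for $t\ge0$. Moreover
\[
[A(t),A']=0\quad\text{if }|t|<\operatorname{dist}(I,I').
\]
\end{thm}

For $d=0$ the definitions of \S2 make sense also when $\tau=a$.

\begin{thm}
Let $d=0$, $g\neq0$ and $\tau=a$, and let $\varrho$ be non-trivial. Then there are an integer $j\ge1$ and constants $c,t_0>0$ such that
\begin{equation}\label{fail}
\|(1-\Pi_{N-j})\cK_n\Psi_0\|\ge c\,n\tau\qquad(n\tau\le t_0)
\end{equation}
for all large $N$. Hence for $0<t\le t_0$ no subsequence of $\cK_{[t/\tau]}\Psi_0$ converges in $\cH$, even after multiplication by phase factors.
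\end{thm}

\section{The integration over the scalar potential}

In this section $N<\infty$ and $\tau>0$. We begin with the free step
\[
U_0=\exp\Bigl(-\frac{i\tau}2\sum_p|\varpi_p|^2\Bigr)e^{-i\tau W}\Gamma(w).
\]
Since $W=\frac12\sum\omega_p^2|\phi_p|^2$, we have
\[
U_0^*\varpi_pU_0=\varpi_p-\tau\omega_p^2\phi_p,\qquad U_0^*\phi_pU_0=\phi_p+\tau U_0^*\varpi_pU_0 .
\]
In the variables \eqref{xi} this is the rotation with cosine $1-\tau^2\omega_p^2/2=\cos\tau\lambda_p$ and sine $\tau\omega_p^2/\nu_p=\sin\tau\lambda_p$. So $U_0^*b_pU_0=e^{-i\tau\lambda_p}b_p$. The same holds for $c_p$ and $\bar c_p$ with $\lambda'_p$. The creation and annihilation operators act irreducibly, and therefore
\begin{equation}\label{free}
U_0=e^{-i\tau(H_{0,N}+E_N^0)}
\end{equation}
with a real constant $E_N^0$.

The next statement is the counterpart of Theorem 3.2 in \cite{Ichinose08}. In imaginary time, calculations of this type are familiar from the transfer matrix formalism (cf. \cite{Creutz}).

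\begin{pro}
The limit \eqref{PI} exists in $\cH_N$, and $\cK_n=\cC^n$ with the unitary one-step operator
\begin{equation}\label{C}
\cC=e^{-i\tau\bar V_N}e^{-i\tau H_{0,N}}.
\end{equation}
Here $\bar V_N$ is a self-adjoint operator which coincides with $V_N$ on $\cH_N\cap D(\cN^2)$.
\end{pro}

\begin{proof}
We have $|\phi^l-h_l\phi^{l-1}|=|h_l^{-1}\phi^l-\phi^{l-1}|$. Hence for fixed $h_l$ and $\delta>0$, the integration over $\phi^{l-1}$, together with the fermionic factors, gives the operator
\[
e^{i\tau E_N}e^{-i\tau\int P_N}\,\cU(h_l)\,U_0\,e^{-\delta|\phi|^2}.
\]
Let $\cU_j(\gamma)$ be the action of $\gamma\in G$ on all sites $x>ja$. Its Casimir operator is $L_j=\sum_\mu\rho_\mu(1_{x>ja})^2$. The substitution $h_l((j+\frac12)a)=\gamma_0\gamma_1\cdots\gamma_j$ preserves the Haar measure. It turns the plaquette variables into $\gamma_1,\dots,\gamma_{N-1}$, and it gives
\[
\cU(h_l)=\cU_0(\gamma_0)\cU_1(\gamma_1)\cdots\cU_{N-1}(\gamma_{N-1}).
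\]
The integral over $\gamma_0$ is the projection onto $\cH_N$. By the orthogonality of characters, $\int_G\Theta_s(\gamma)\cU_j(\gamma)d\gamma=e^{-sL_j/2}$. All factors are contractions which preserve $\cH_N$ and converge strongly as $\delta\downarrow0$. Thus $\cK_n=\cC^n$ on $\cH_N$, where
\begin{equation}\label{Cfull}
\cC=e^{i\tau E_N}e^{-i\tau\int P_N}\prod_{j=1}^{N-1}e^{-ig^2a\tau L_j/2}\;U_0 .
\end{equation}

For $j<j'$, $\cU_j(\gamma)$ is the product of $\cU_{j'}(\gamma)$ and an action on other sites. So the isotypic projections of $\cU_{j'}$ commute with $\cU_j$, and the $L_j$ commute strongly. They also commute strongly with the gauge invariant function $\int P_N$. By \eqref{free} we get \eqref{C} with
\[
\bar V_N=\frac{g^2a}2\sum_{j=1}^{N-1}L_j+\int P_N-E'_N .
\]

Fix $\mu$. The operators $q_x=\rho_\mu(1_{\{x\}})$ commute, and their sum annihilates $\cH_N$. If $q_x$ are numbers with sum zero, summation by parts gives
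\[
\sum_xe_k(x)q_x=-\hat k\,a\sum_{j=1}^{N-1}\sqrt{2/\pi}\,\sin(kja)\sum_{x>ja}q_x .
\]
The functions $\sqrt{2/\pi}\sin(kja)$, $0<k<N$, form an orthonormal basis on the points $ja$ with the weight $a$. By Parseval's identity, the quadratic form $a\sum_j(\sum_{x>ja}q_x)^2-\sum_k\hat k^{-2}(\sum_xe_k(x)q_x)^2$ is therefore divisible by $\sum_xq_x$. It follows that
\begin{equation}\label{coul}
a\sum_{j=1}^{N-1}L_j=\sum_{0<k<N}\sum_\mu\frac{\rho_{\mu k}^2}{\hat k^2}\quad\text{on }\cD_N .
\end{equation}
Hence $\bar V_N=V_N$ on $\cD_N$. As $V_N$ is a polynomial of degree at most four in finitely many creation and annihilation operators, the equality extends to $\cH_N\cap D(\cN^2)$.
\end{proof}

\section{The renormalization of the Coulomb interaction}

In this section and the next, $N\le\infty$ and $0\le\tau\le\sigma a$. We use two standard bounds, which hold for bosons and fermions alike (cf. \cite{GJ}). If $A$ is a Wick monomial of degree $n\le4$ whose family of coefficients, called its kernel, has the $\ell^2$-norm $\|\mathsf a\|_2$, then
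\begin{equation}\label{Nest}
\|A\cN^{-n/2}\|\le C\|\mathsf a\|_2 .
\end{equation}
If $A$ is the additive second quantization of a bounded one-particle operator $\mathsf b$, then $\|A\cN^{-1}\|\le\|\mathsf b\|$. All our operators change $\cN$ by a bounded amount, so these bounds can be multiplied.

The matrix elements in \eqref{B} and \eqref{D} vanish unless $k\equiv\pm p\pm q$ modulo $2N$, with equality if $N=\infty$. This selection rule has two consequences. Any two of $k,p,q$ leave at most two values for the third. Also, by the triangle inequality for the distance to $2N\mathbb Z$,
\begin{equation}\label{sel}
|p-q|\le k,\qquad|p-k|\le q .
\end{equation}

\begin{lem}
We have
\begin{gather}
|y^k_{pq}|^2+|z^k_{pq}|^2\le C\min\Bigl(\frac k{\jb q},\frac{k^2}{\jb q^2}\Bigr),\label{entry}\\
\|y^k\|_2^2+\|z^k\|_2^2\le Ck\log2k,\label{HS}\\
\|B_{\mu k}\cN^{-1}\|\le C,\qquad\|D_{\mu k}\cN^{-1}\|\le C\sqrt{k\log2k}.\label{BD}
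\end{gather}
\end{lem}

\begin{proof}
By \eqref{cfl}, $1-\tau^2\omega_p^2/4\ge c$ and $\cos\alpha\ge c$ for large $N$. Hence
\begin{equation}\label{nu}
c\jb p\le\nu_p\le C\jb p,\qquad|\nu_p-\nu_q|\le C|p-q|,
\end{equation}
and $|v(q)|\ge c\jb q$ for $0<q\le N$. The bound for $y$ follows from \eqref{sel}, \eqref{nu} and
\[
|\sqrt{\nu_p}-\sqrt{\nu_q}|\le\min\bigl(|\nu_p-\nu_q|^{1/2},\ \nu_q^{-1/2}|\nu_p-\nu_q|\bigr).
\]
Since $\vartheta$ is odd and periodic, each non-zero term of \eqref{z} is bounded by $|\sin\frac12(\vartheta_{q'}-\vartheta_q)|$ with $q'=q+k$ or $q'=q-k$. For $q\le k$ we bound this by $1$. For $q>k$ we have $0<q'<2N$, and
\begin{equation}\label{angle}
\Bigl|\sin\frac{\vartheta_{q'}-\vartheta_q}2\Bigr|
=\frac12\Bigl|\frac{v(q')}{|v(q')|}-\frac{v(q)}{|v(q)|}\Bigr|\le\frac{|v(q')-v(q)|}{|v(q)|}\le\frac{k}{|v(q)|}.
\end{equation}
This proves \eqref{entry}. Summation over $q$ gives \eqref{HS}. Then \eqref{BD} follows, because $|e_k|\le1$, $|\kappa_k|\le1$, and $D_{\mu k}$ is Wick ordered owing to $\tr T_\mu=0$.
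\end{proof}

\begin{lem}
(1) For $1\le n\le4$ and $K\ge0$ we have
\[
\sum_{\max p_i\ge K}\frac{|\int fe_{p_1}\cdots e_{p_n}|^2}{\jb{p_1}\cdots\jb{p_n}}\le C\jb K^{-4/5}\int|f|^2 .
\]
(2) If $f=\sum_{K\le k<K'}f_k\cos2kx$ with $1\le K\le K'\le N$ and $|f_k|\le C/k$, then $\int|f|^2\le C/K$.
\end{lem}

\begin{proof}
(1) We may suppose that $p_1$ is the largest index. Then
\[
\jb{p_1}^{-1}\le\jb K^{-4/5}\prod_{i\ge2}\jb{p_i}^{-1/15}.
\]
We sum over $p_1$ by Bessel's inequality and use $|e_p|\le1$. The remaining sums converge.

(2) The functions $\cos2kx$ and $\cos2k'x$ are orthogonal unless $k'=k$ or $k'=N-k$.
\end{proof}

\begin{pro}
For integers $1\le K\le K'\le N$ we have on $\cF_N$
\begin{gather}
V_{N,K}\ge-C\log^22K,\label{low}\\
\tn{V_{N,K'}-V_{N,K}}\le CK^{-2/5}.\label{tail}
\end{gather}
In particular $V_\infty$ exists, and for all $N\le\infty$ we have $\tn{V_N}\le C$ and $\tn{V_N-V_{N,K}}\le CK^{-2/5}$.
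\end{pro}

\begin{proof}
We have $s_p\le C/\jb p$ and $C_K+M_K\le C\log2K$. The polynomial $P_K-P$ has degree at most two. Its constant term is $O(\log^22K)$ and its other coefficients are $O(\log2K)$. So $P_K\ge-C\log^22K$. Further,
\[
\|\rho_{\mu k}\Psi_0\|^2=\|D_{\mu k}\Psi_0\|^2+(\kappa_k\tr t_\mu)^2\le Ck\log2k
\]
and $\rho_{\mu k}^2\ge0$. This gives \eqref{low}.

For \eqref{tail} we call an operator negligible if its norm $\tn\cdot$ is at most $CK^{-2/5}$. Sums over $k$ run over $K\le k<K'$. We set
\[
Y=\sum_{p<N}\nu_p^{-1}\wick{\xi_p\cdot\sC\xi_p}.
\]
We shall show that, up to negligible terms, the Coulomb part of $V_{N,K'}-V_{N,K}$ equals $\frac12(M_{K'}-M_K)Y$ and the potential part equals its negative.

{\it The Coulomb part.} By \eqref{BD}, $\tn{\rho_{\mu k}^2-D_{\mu k}^2}\le C\sqrt{k\log2k}$. Since
\begin{equation}\label{sumk}
\sum_{k\ge K}k^{-2}\sqrt{k\log2k}\le CK^{-2/5},
\end{equation}
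we may replace $\rho_{\mu k}$ by $D_{\mu k}$ in both places in \eqref{VK}. Wick's theorem gives
\begin{align}\label{wickD}
\sum_\mu\bigl(D_{\mu k}^2-\|D_{\mu k}\Psi_0\|^2\bigr)={}&\sum_\mu\wick{D_{\mu k}^2}+Z_k
+\frac12\sum_{p,p',q}y^k_{pq}y^k_{p'q}\wick{\eta_p\cdot\sC\eta_{p'}}\notag\\
&+\frac12\sum_{p,q,q'}y^k_{pq}y^k_{pq'}\wick{\xi_q\cdot\sC\xi_{q'}}.
\end{align}
The two single contractions of a $\xi$ with an $\eta$ carry the factors $i/2$ and $-i/2$, and they cancel. The operator $Z_k$ collects the single contractions of fermions. It is the second quantization of an operator of norm at most $C$, because $z^k$ has operator norm at most $1$. So $\sum\hat k^{-2}Z_k$ is negligible.

Each pair $(p,q)$ occurs for at most two values of $k$. By \eqref{HS}, the kernels of $\sum\hat k^{-2}\wick{D_{\mu k}^2}$ therefore have squared norm at most $C\sum k^{-4}(k\log2k)^2$. This term is negligible too.

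In the third term of \eqref{wickD} we use $|y^k_{pq}|^2\le C(k/\jb q)^{11/10}$, which follows from \eqref{entry}. For fixed $q$, each $(p,p')$ occurs for at most two $k$, and each $k$ gives at most four $(p,p')$. So the $\ell^2$-norm in $(p,p')$ of $\sum_k\hat k^{-2}y^k_{pq}y^k_{p'q}$ is at most
\[
C\Bigl(\sum_{k\ge K}k^{-4}(k/\jb q)^{11/5}\Bigr)^{1/2}\le CK^{-2/5}\jb q^{-11/10}.
\]
We sum over $q$ and find that this term is negligible.

The last term of \eqref{wickD} contains the divergence. Put $\tilde y^k_{pq}=e^k_{pq}\sqrt{\nu_k/\nu_q}$. We claim that
\begin{equation}\label{claim}
\|{}^ty^ky^k-{}^t\tilde y^k\tilde y^k\|_2\le C\sqrt{k\log2k}.
\end{equation}
By \eqref{sel} and \eqref{nu}, $|\sqrt{\nu_p}-\sqrt{\nu_k}|\le C\sqrt{\nu_q}$ whenever $e^k_{pq}\ne0$. So $y^k-\tilde y^k$ has bounded entries, at most two in each row and column, and hence has bounded operator norm. We split the sum over the row index $p$ in \eqref{claim}. In the rows $p\le2k$ we have $q\le3k$, so these parts of $y^k$ and $\tilde y^k$ both have $\ell^2$-norm at most $C\sqrt{k\log2k}$. The identity ${}^tyy-{}^t\tilde y\tilde y={}^t(y-\tilde y)y+{}^t\tilde y(y-\tilde y)$ bounds their contribution as required. In the rows $p>2k$ we have $q,q'\ge p/2$, so $y^k_{pq}y^k_{pq'}$ and $\tilde y^k_{pq}\tilde y^k_{pq'}$ are $O(k/p)$. By the selection rule their contribution has squared norm at most $C\sum_{p>2k}k^2/p^2\le Ck$. This proves \eqref{claim}.

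By \eqref{sumk} and \eqref{claim} we may replace $y^k$ by $\tilde y^k$. The completeness of the $e_p$ gives
\[
({}^t\tilde y^k\tilde y^k)_{qq'}=\frac{\nu_k}{\sqrt{\nu_q\nu_{q'}}}\int e_k^2e_qe_{q'}
=\frac{\nu_k}{\pi\sqrt{\nu_q\nu_{q'}}}\Bigl(\delta_{qq'}+\int e_qe_{q'}\cos2kx\Bigr).
\]
After summation over $k$, the part with $\cos2kx$ is negligible by Lemma 5.2 (2) and by Lemma 5.2 (1) with $K=0$. The part with $\delta_{qq'}$ contributes
\[
\frac{g^2}2\sum_k\frac{\nu_k}{2\pi\hat k^2}\,Y=\frac12(M_{K'}-M_K)Y .
\]

{\it The potential part.} In the vacuum each component of $\phi_p$ has the variance $s_p$. So each component of $\phi_{<K}(x)$ has the variance $C_K+\zeta_K(x)$, where $\zeta_K=\pi^{-1}\sum_{0<p<K}s_p\cos2px$. Therefore
\[
\int P_K(\phi_{<K})=\int\Bigl(\wick{P(\phi_{<K})}+\frac{\zeta_K}2\wick{\Delta P(\phi_{<K})}+\frac{\zeta_K^2}8\Delta^2P\Bigr)-\frac{M_K}2Y_K
\]
with $Y_K=\sum_{p<K}\wick{\phi_p\cdot\sC\phi_p}$. Lemma 5.2 (2) gives $\int\zeta_K^2\le C$ and $\int(\zeta_{K'}-\zeta_K)^2\le C/K$. The coefficients of $b_p$ and $b_p^*$ in $\phi_p$ are $O(\jb p^{-1/2})$. We apply Lemma 5.2 (1) with $f=1$ and $f=\zeta_K$, and also with $f=\zeta_{K'}-\zeta_K$ and $0$ in place of $K$. Together with \eqref{Nest} this shows that the integral on the right changes by a negligible operator when $K$ is replaced by $K'$.

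By \eqref{xi}, $\tn{Y_K-Y}\le C(K^{-1/2}+\tau K^{1/2})\le CK^{-1/2}$, and similarly for $K'$. So $M_{K'}Y_{K'}-M_KY_K-(M_{K'}-M_K)Y$ is negligible. This completes the proof of \eqref{tail}. The last assertions follow because $\tn{V_{N,1}}\le C$.
\end{proof}

\section{The stability of the Hamiltonian}

Let $u_n$ be the component of $u$ on which $\cN=n$. By Proposition 5.3,
\begin{equation}\label{band}
|(u_l,V_Nu_n)|\le Cn^2\|u_l\|\|u_n\|,\qquad(u_l,V_Nu_n)=0\quad\text{for }|l-n|>4 .
\end{equation}
For a real function $f$ of finite support we write $f$ also for $f(\cN)$. Comparing the terms with given $l$ and $n$, we have
\begin{equation}\label{IMS}
\operatorname{Re}(f^2u,V_Nu)-(fu,V_Nfu)=\frac12\sum_{l,n}\bigl(f(l)-f(n)\bigr)^2(u_l,V_Nu_n).
\end{equation}
Only finitely many components of $u$ enter this identity.

\begin{pro}
There is a constant $C_*$ such that, on $\cD_N$,
\begin{equation}\label{stab}
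V_N\ge-C\log^22\cN,\qquad H_{0,N}+V_N+C_*\ge c(H_0+\cN).
\end{equation}
\end{pro}

\begin{proof}
Take a smooth real $\chi$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\chi(s-j)^2=1$, and put $f_j(n)=\chi(\log_2n-j)$ for $j\ge0$. For $|l-n|\le4$ we have $\sum_j(f_j(l)-f_j(n))^2\le Cn^{-2}$. So \eqref{band} and \eqref{IMS} give
\[
(u,V_Nu)\ge\sum_j(f_ju,V_Nf_ju)-C\|u\|^2 .
\]
On the support of $f_j$ we have $2^{j-1}\le\cN\le2^{j+1}$. We use Proposition 5.3 with $K=\min(N,2^{5j})$. Then $\|(V_N-V_{N,K})f_ju\|\le C\|f_ju\|$, the left side being zero if $K=N$. With \eqref{low} we get $(f_ju,V_Nf_ju)\ge-C(j+1)^2\|f_ju\|^2$, which proves the first inequality.

We have $\lambda_p\ge\omega_p$, $\lambda'_p\ge|v(p)|$ and $\lambda'_0=m$. Hence $H_{0,N}\ge cH_0$ on $\cF_N$. Also $H_0\ge c\cN-C$, since at most $r$ fermions can occupy the mode $p=0$. The second inequality follows.
\end{proof}

\begin{pro}
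For every $N\le\infty$ the operator $H_{0,N}+V_N$ is essentially self-adjoint on $\cD_N$. For $j=0,1,2,\dots$ and $u\in D(H^j)$ we have
\begin{equation}\label{mom}
\|\cN^{j/2}u\|\le C(j)\|\jb H^ju\|.
\end{equation}
Moreover $D(H^4)\subset D(H_0)$, and on this set $Hu=H_0u+Vu$ and $\|H_0u\|\le C\|\jb H^4u\|$.
\end{pro}

\begin{proof}
Let $A$ be the adjoint of $H_{0,N}+V_N+C_*$ on $\cD_N$, and let $u\in D(A)$. Testing with vectors on which $\cN=n$, we see that $u_n\in D(H_{0,N})$ and
\begin{equation}\label{adj}
(Au)_n=(H_{0,N}+C_*)u_n+\sum_{|l-n|\le4}(V_Nu_l)_n .
\end{equation}
Thus $fu\in\cD_N$ for $f$ of finite support, and \eqref{band}--\eqref{stab} yield
\begin{equation}\label{agmon}
c\|\cN^{1/2}fu\|^2\le\operatorname{Re}(f^2u,Au)+C\sum_{|l-n|\le4}\bigl(f(l)-f(n)\bigr)^2n^2\|u_l\|\|u_n\|.
\end{equation}
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Suppose $Au=0$, and take $f(n)=\chi(n/L)$. The last sum in \eqref{agmon} is then at most $C\sum_{n\ge L-4}\|u_n\|^2$, which tends to $0$ as $L\to\infty$. So $u=0$. A strictly positive symmetric operator whose adjoint is injective is essentially self-adjoint.

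Now let $N=\infty$, $s\ge0$ and $f(n)=n^s\chi(n/L)$. For $|l-n|\le4$ we have $|f(l)-f(n)|\le C(s)n^{s-1}$, uniformly in $L\ge1$. Letting $L\to\infty$ in \eqref{agmon}, we obtain
\[
\|\cN^{s+1/2}u\|\le C(s)\bigl(\|\cN^su\|+\|\cN^sHu\|\bigr)
\]
whenever the right side is finite. This gives \eqref{mom} by induction. The last assertion follows from \eqref{adj}, $\tn V\le C$ and \eqref{mom} with $j=4$.
\end{proof}

\section{The consistency of the one-step operator}

In this section $N$ is finite and large, and $Q=[N^{1/4}]$.

\begin{lem}
We have
\begin{equation}\label{VV}
\tn{(V_N-V)\Pi_Q}+\tn{(1-\Pi_{3Q})V\Pi_Q}\le Ca^{1/20}.
\end{equation}
\end{lem}

\begin{proof}
Let $K=[Q^{1/2}]$, and let $N'$ be $N$ or $\infty$. Define $\rho'_{\mu k}$ by keeping only the terms with $p,q<Q$ in $D_{\mu k}$, and leaving $B_{\mu k}$ unchanged. Let $V'_{N'}$ be $V_{N',K}$ with $\rho_{\mu k}$ replaced by $\rho'_{\mu k}$ in both places. For $k<K$ the omitted terms have $q\ge Q/2$ by \eqref{sel}. So their kernel has norm at most $CkQ^{-1/2}$ by \eqref{entry}. From Proposition 5.3 and \eqref{BD} we get
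\begin{equation}\label{V1}
\tn{V_{N'}-V'_{N'}}\le CK^{-2/5}+C\sum_{k<K}k^{-2}\cdot kQ^{-1/2}\sqrt{k\log2k}\le CQ^{-1/5}.
\end{equation}
By \eqref{sel}, $\rho'_{\mu k}$ maps $\cF_Q$ into $\cF_{2Q}$ and $\cF_{2Q}$ into $\cF_{3Q}$. Hence $V'_{N'}\cF_Q\subset\cF_{3Q}$. With \eqref{V1} this bounds the second term of \eqref{VV}.

We compare $V'_N$ and $V'_\infty$ on $\cF_Q$. Only modes $p\le3Q$ occur. The lattice integral and the Lebesgue integral agree on cosine polynomials of degree less than $2N$, so all the integrals in the coefficients are the same. By their definitions, $\hat p$, $\nu_p$, $s_p$ and the coefficients of $b_p,b_p^*$ in $\phi_p$ differ from their values for $N=\infty$ by factors $1+O(aQ)$. By \eqref{v} and \eqref{kappa}, $\vartheta_p$ and $\kappa_k$ differ from theirs by $O(aQ)$. For $\kappa_k$ we use that $v_1\ge c/a$ and $|v_2|\le k$ at the point $N-k/2$.

Thus the difference of the two operators $\rho'_{\mu k}$ on $\cF_{2Q}$ has $O(Q)$ coefficients, each of size $O(aQ^{3/2})$. Its norm relative to $\cN$ is $O(aQ^2)$, while that of each $\rho'_{\mu k}$ is $O(Q^{1/2})$. The difference of the potential parts has $O(K^4)=O(Q^2)$ coefficients, each of size $O(aQ\log^2Q)$. By \eqref{Nest},
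\[
\tn{(V'_N-V'_\infty)\Pi_Q}\le CaQ^3\le Ca^{1/4}.
\]
Together with \eqref{V1} this proves the lemma.
\end{proof}

\begin{thm}
For $u\in D(H^8)$ we have
\begin{align}
\|(1-\Pi_{3Q})u\|+\|H_N\Pi_{3Q}u-\Pi_{3Q}Hu\|&\le Ca^{1/20}\|\jb H^8u\|,\label{cons1}\\
\|\cC\Pi_{3Q}u-\Pi_{3Q}e^{-i\tau H}u\|&\le C\tau a^{1/20}\|\jb H^8u\|.\label{cons2}
\end{align}
\end{thm}

\begin{proof}
Let $\|\jb H^8u\|=1$ and $\tilde u=\Pi_{3Q}u\in\cH_N$. By Proposition 6.2, $\|\cN^4u\|+\|H_0u\|\le C$. Since $H_0\ge Q$ on the range of $1-\Pi_Q$, we have
\begin{equation}\label{utail}
\|(1-\Pi_Q)u\|\le\frac CQ,\qquad
\|\cN^2(1-\Pi_Q)u\|^2\le\|\cN^4u\|\,\|(1-\Pi_Q)u\|\le\frac CQ .
\end{equation}
For $p\le3Q$, the numbers $\lambda_p$ and $\lambda'_p$ differ from their values for $N=\infty$ by $O(aQ^2)$. For $\lambda'_p$ this follows from \eqref{wsymb} and \eqref{v}, the real part of the eigenvalue being positive. Hence $\|(H_{0,N}-H_0)\tilde u\|\le CaQ^2$. Further,
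\begin{align*}
V_N\tilde u-\Pi_{3Q}Vu={}&(V_N-V)\Pi_Qu+(1-\Pi_{3Q})V\Pi_Qu\\
&+V_N(\Pi_{3Q}-\Pi_Q)u-\Pi_{3Q}V(1-\Pi_Q)u .
\end{align*}
The first two terms are bounded by Lemma 7.1, and the last two by \eqref{utail} and Proposition 5.3. This proves \eqref{cons1}.

We expand the two unitary factors in \eqref{C}. By Proposition 4.1 and $\tn{V_N}\le C$,
\begin{align*}
\|\cC\tilde u-\tilde u+i\tau H_N\tilde u\|
&\le\tau^2\bigl(\|H_{0,N}^2\tilde u\|+\|V_NH_{0,N}\tilde u\|+\|V_N^2\tilde u\|\bigr)\\
&\le C\tau^2Q^2\|\cN^4u\|\le C\tau a^{1/2}.
\end{align*}
Also $\|e^{-i\tau H}u-u+i\tau Hu\|\le\tau^2$. These two bounds and \eqref{cons1} give \eqref{cons2}.
\end{proof}

\section{The proofs of the main results}

\begin{proof}[Proof of Theorem 3.1]
The existence of $V$ and the self-adjointness are contained in Propositions 5.3 and 6.2. Put $G_N=(H_N+C_*)^{-1}\Pi_N$ for $N\le\infty$. The inequality \eqref{stab} extends to the closures, and it gives $\|(H_0+1)^{1/2}G_N\|\le C$. As $H_0$ has compact resolvent, so has $H$.

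For $u\in D(H^8)$, \eqref{cons1} shows $(H_N+C_*)\Pi_{3Q}u\to(H+C_*)u$. Hence $G_N(H+C_*)u\to u$. The vectors $(H+C_*)u$ are dense, so $G_N\to G_\infty$ strongly. The spectral projection $1_{H_0\le L}$ has finite rank, and $\|G_N1_{H_0>L}\|\le CL^{-1/2}$ for all $N\le\infty$. Therefore the convergence holds in norm.
\end{proof}

\begin{proof}[Proof of Theorem 3.2]
By Proposition 4.1, $\cK_n=\cC^n$ exists and is unitary. We have
\[
\cC^n\Pi_{3Q}-\Pi_{3Q}e^{-in\tau H}=\sum_{l=0}^{n-1}\cC^{n-1-l}\bigl(\cC\Pi_{3Q}-\Pi_{3Q}e^{-i\tau H}\bigr)e^{-il\tau H}.
\]
The norm $\|\jb H^8\cdot\|$ is preserved by $e^{-il\tau H}$. So by \eqref{cons2} the right side, applied to $f$, is bounded by $Cn\tau a^{1/20}\|\jb H^8f\|$. Replacing the two projections on the left by $\Pi_N$ and by $1$ costs at most $2\|(1-\Pi_{3Q})f\|$, which is estimated in \eqref{cons1}. This gives \eqref{rate}. The last assertion follows from the density of $D(H^8)$, the bound $\|\cK_n\Pi_N\|\le1$ and the strong continuity of $e^{-itH}$.
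\end{proof}

\begin{proof}[Proof of Theorem 3.3]
The lattice Fourier coefficients of the test functions in \eqref{obs} converge as $N\to\infty$. By summation by parts they are $O(\jb p^{-2})$ uniformly in $N$. So the coefficients of the smeared fields with respect to the creation and annihilation operators converge in $\ell^2$. We let the lattice fields act on $\cF$ by the same formulas. Then the fermion fields converge in norm, and the unitary groups generated by the commuting scalar fields converge strongly. Consequently bounded continuous functions of the latter converge strongly. Thus $A_N\Pi_N\to A$ strongly.

Let $n=[t/\tau]$. By Theorem 3.2, $\cC^n\Pi_N\to e^{-itH}$ strongly. The adjoints $\cC^{-n}\Pi_N$ are contractions converging weakly to a unitary operator, so they converge strongly too. This proves the first assertion.

We now show that the lattice evolution has a strict light cone. We extend $\cC$ to $\cF_N$ by \eqref{Cfull}. For a set $J$ of consecutive sites, consider the von Neumann algebra generated by the following two families: the operators which act on the sites of $J$ only and are even in the fermion fields, and the actions of the elements $\gamma\in G$ on all sites to the right of $J$. The second family accounts for the electric flux leaving $J$. Let $\fA(J)$ be the part of this algebra which commutes with the global action $\cU_0$. Clearly $\fA(J)\subset\fA(J')$ for $J\subset J'$.

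Suppose that $J'$ lies to the right of $J$, and let $X\in\fA(J')$. Then $X$ is even and acts only to the right of $J$. So it commutes with the first family for $J$, and with the action of $G$ on the sites which are not to the right of $J$. As it commutes with $\cU_0$, it commutes with the second family as well. Hence $\fA(J)$ and $\fA(J')$ commute whenever $J\cap J'=\emptyset$.

In terms of $\Psi(x)={}^t(f(x),f(-x))$ we have
\[
R'\Psi(x)=Z\Psi(x+a)+Z^*\Psi(x-a),\qquad Z=\frac12\begin{pmatrix}i&1\\1&-i\end{pmatrix}.
\]
At the first site the missing term is to be read as $Z^*Z\Psi(x)$, and at the last site as $ZZ^*\Psi(x)$. Since $Z^2=0$, $R'$ is an orthogonal sum of operators, each acting on at most two neighbouring sites. Hence $e^{-i\tau W}\Gamma(e^{i\beta R'})$ is a product of mutually commuting unitaries, each belonging to some $\fA(J)$ with $|J|\le2$. These two factors can be placed next to each other in \eqref{Cfull}, because $W$ commutes with the fermion operators. All other factors of \eqref{Cfull} are products of unitaries belonging to the algebras of single sites. In particular $e^{-ig^2a\tau L_j/2}$ belongs to that of the site $(j-\frac12)a$. Conjugation by such a unitary preserves every $\fA(J)$. Therefore $\cC^{-1}\fA(J)\cC\subset\fA(J^+)$, where $J^+$ is $J$ enlarged by one site on each side.

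Let $0\le t<\operatorname{dist}(I,I')$. Choose $\sigma<1$ with $t/\sigma<\operatorname{dist}(I,I')$, and take $\tau=\sigma a$. This is allowed because $H$ does not depend on $\sigma$. We have $A_N\in\fA(I\cap\Lambda)$, $A'_N\in\fA(I'\cap\Lambda)$ and $na\le t/\sigma$. So $[\cC^{-n}A_N\cC^n,A'_N]=0$. We restrict this to $\cH_N$ and let $N\to\infty$. For $t<0$ we exchange the roles of $A$ and $A'$.
\end{proof}

\begin{proof}[Proof of Theorem 3.4]
For $d=0$ the proof of Proposition 4.1 does not use \eqref{cfl}, so $\cK_n=\cC^n$ with \eqref{C}. For $\tau=a$ we have
\[
w=\cos(a\sfp)e^{-im\tau R}-i\sin(a\sfp),\qquad
v(p)=a^{-1}(\sin ma\cos pa,\ \sin pa).
\]
Thus $|v(q)|\ge cq_*$ with $q_*=\min(q,N-q)$. For $q_*>k$ the estimate \eqref{angle} remains valid, and otherwise $|z^k_{pq}|\le1$. So \eqref{HS} still holds. When $d=0$, the proof of \eqref{tail} uses only \eqref{HS}, \eqref{BD} and the selection rule. Hence we still have $\tn{V_N}\le C$.

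Let $p=N-j$ and $q=N-2j$. Let $\Psi_1\in\cH_N$ be the component of $V_N\Psi_0$ which has one fermion and one antifermion in each of the modes $p$ and $q$. It comes from the square of the pair creation term in \eqref{D}. For large $N$, $z^k_{pp}\ne0$ requires $k=2j$, and $z^k_{qq}\neq0$ requires $k=4j$. So $z^k_{pp}z^k_{qq}=0$. The product $z^k_{pq}z^k_{qp}$ vanishes unless $k=3j$ or $k=j$. By \eqref{z},
\[
\Psi_1=\frac{g^2}{2\pi}\left(\frac{\sin^2\frac12(\vartheta_p+\vartheta_q)}{(\widehat{3j})^2}-\frac{\sin^2\frac12(\vartheta_p-\vartheta_q)}{\hat j^{\,2}}\right)
\sum_\mu(c_p^*\cdot t_\mu\bar c_q^{\,*})(c_q^*\cdot t_\mu\bar c_p^{\,*})\Psi_0 .
\]
The last sum has the squared norm $\sum_{\mu,\mu'}(\tr t_\mu t_{\mu'})^2$. It is positive because $G$ is connected and $\varrho$ is non-trivial. As $N\to\infty$ we have $v(p)\to(-m,j)$ and $v(q)\to(-m,2j)$. We fix $j$ so large that the two limiting angles are close to $\pi/2$. Then the bracket has a positive limit, and $c\le\|\Psi_1\|\le C$ for large $N$.

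The eigenvalues of $w$ on $u_p^\pm$ and $u_q^\pm$ are $-1+O(\tau)$. As $\Psi_1$ contains four particles, $e^{-i\tau H_{0,N}}\Psi_1=(1+O(\tau))\Psi_1$. From \eqref{C} and $\tn{V_N}\le C$ we obtain
\begin{gather*}
\|(\cC-1)\Psi_0\|+\|(\cC-1)\Psi_1\|\le C\tau,\\
(\Psi_1,(\cC-1)\Psi_0)=-i\tau\|\Psi_1\|^2+O(\tau^2).
\end{gather*}
By unitarity $\|\cC^{-l}\Psi_1-\Psi_1\|\le Cl\tau$. Since $(\Psi_1,\Psi_0)=0$, it follows that
\[
(\Psi_1,\cC^n\Psi_0)=\sum_{l=0}^{n-1}\bigl(\cC^{-l}\Psi_1,(\cC-1)\Psi_0\bigr)=-in\tau\|\Psi_1\|^2+O\bigl((n\tau)^2\bigr).
\]
We have $\Pi_{N-j}\Psi_1=0$, so this gives \eqref{fail} for small $t_0$. Finally, $\Pi_{N-j}$ tends strongly to the identity. The left side of \eqref{fail} would therefore tend to zero along any subsequence which converges up to phase factors. This proves the last assertion.
\end{proof}

\end{document}
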